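\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\V}{\mathbf V}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathcal C}
\newcommand{\Op}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Po}{\mathbb P}
\newcommand{\SP}{\mathbb{SP}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\non}{\mathsf{non}}
\newcommand{\cof}{\mathsf{cof}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\lh}{\mathsf{lh}}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\conc}{{}^\frown}
\newcommand{\eps}{\varepsilon}
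\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{One random real can create a Ramsey ultrafilter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E35, 03E17}

\begin{abstract}
It is consistent that there is no P-point, and even no nowhere dense ultrafilter, while adding a single random real produces a Ramsey ultrafilter. In the same model the random real lowers $\mathfrak r$, $\mathfrak u$ and $\mathfrak i$ from $\aleph_2$ to $\aleph_1$. In ZFC it cannot take them below $\cof(\M)$.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the effect of one random real on ultrafilters. It contains a consistency result and a pair of ZFC inequalities. Both make use of the work of Bartoszy\'nski, Ros{\l}anowski and Shelah \cite{BRS2} on names for random reals.

\begin{definition}
Let $\mathbf B$ be the algebra adding one random real. For a cardinal invariant $\mathfrak x$, let $\mathfrak x^\star$ be its value in $\V^{\mathbf B}$. Let $\kappa^*$ be the supremum, over all $H\in(\omega\setminus\{0\})^\omega$, of the least size of a family $F\subseteq\prod_nH(n)$ such that each member of $\prod_nH(n)$ agrees infinitely often with a member of $F$.
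\end{definition}

Write $\mathcal{SN}$ for the ideal of strong measure zero sets. The following is known.
\begin{enumerate}
\item Apart from $\cov(\N)$ and $\non(\N)$, every entry $\mathfrak x$ of Cicho\'n's diagram satisfies $\mathfrak x^\star=\mathfrak x$ (\cite{Paw}, \cite{BRS1}).
\item $\cov^\star(\N)\geq\kappa^*$ and $\non^\star(\N)\leq\non(\mathcal{SN})$ (\cite[3.3, 3.6]{BRS2}).
\item If there is a rapid filter, then some filter has no rapid extension in $\V$ but has one in $\V^{\mathbf B}$ (\cite{BRS1}).
\end{enumerate}
In (3) the good filter of the extension is built from a good filter of the ground model. We ask whether a random real can produce a good ultrafilter when the ground model has none.

Recall that an ultrafilter $\mathcal U$ is \emph{nowhere dense} if for every $x:\omega\to2^\omega$ there is $A\in\mathcal U$ with $x[A]$ nowhere dense \cite{Bau}. Ramsey ultrafilters are P-points, and P-points are nowhere dense. Shelah proved that there may be no P-points \cite[Ch.~VI]{PIF}, and later that there may be no nowhere dense ultrafilters \cite{Sh98}.

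There are reasons to expect that a random real cannot undo this. By (1), it cannot make true either of the usual hypotheses $\mathfrak d=\mathfrak c$ and $\cov(\M)=\mathfrak c$, under which P-points and Ramsey ultrafilters are constructed. It splits all old infinite sets, so no old ultrafilter generates an ultrafilter. Moreover, random reals are a standard tool for \emph{removing} ultrafilters. Kunen \cite{Kun} used them to eliminate Ramsey ultrafilters. Borodulin-Nadzieja, Cancino-Manr\'iquez and Morawski \cite{BCM} used them to eliminate P-points. Our main result says that the expectation is wrong.

\begin{theorem}\label{main}
If ZFC is consistent, then there is a model $\V$ of ZFC such that:
\begin{enumerate}
\item in $\V$ there is no nowhere dense ultrafilter, and $\mathfrak r=\mathfrak u=\mathfrak i=\mathfrak c=\aleph_2$;
\item if $r$ is random over $\V$, then in $\V[r]$ there is a Ramsey ultrafilter generated by $\aleph_1$ sets, and $\mathfrak r=\mathfrak u=\mathfrak i=\aleph_1$.
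\end{enumerate}
\end{theorem}

As a consequence, an atomless P-measure of countable Maharam type can exist when there is no nowhere dense ultrafilter (Corollary \ref{pmeasure}). This strengthens the theorem of \cite{BCM} that a P-measure can exist when there is no P-point. In the other direction, ZFC proves $\mathfrak r^\star\geq\cof(\M)$ and $\mathfrak s^\star\leq\add(\M)$ (Theorem \ref{zfc}). The first of these bounds is attained in our model.

To prove Theorem \ref{main} we build, under CH, $\mathbf B$-names for a Ramsey ultrafilter and a maximal independent family. Then we iterate forcing notions which:
\begin{description}
\item[a] are proper and $\omega^\omega$-bounding,
\item[b] add a splitting real, or prevent a given ultrafilter from extending to a nowhere dense one, and
\item[c] preserve the maximality of the two names.
\end{description}
The point of {\bf c} is that the names, unlike actual ultrafilters, meet any one interval of a given partition with small probability. We can therefore afford to lose control of the generic object on a few intervals.

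Several ingredients come from earlier work. The first iterand is the splitting tree forcing of Spinas \cite{Sp04,Sp07}. The second is a variant of Shelah's forcing from \cite{Sh98}. The treatment of limit stages follows the pattern of the Blass--Shelah theorem on preserving P-points \cite{BlSh}, and of Shelah's preservation of an independent family in \cite{Sh92}. Towers of $\mathbf B$-names were studied by Hirschorn \cite{Hir}. To control nowhere dense sets we use the following result.

\begin{theorem}[{\cite[Corollary 2.5]{BRS2}}]\label{brs}
Let $\V_0\subseteq\V$ be models of ZFC such that $\V_0\cap\omega^\omega$ is unbounded in $\V$. Assume that, for $r$ random over $\V$, no real in $\V[r]$ is random over $\V_0[r]$. Then for each increasing $H\in\V_0\cap\omega^\omega$, every member of $\V\cap\prod_nH(n)$ agrees infinitely often with a member of $\V_0\cap\prod_nH(n)$.
\end{theorem}

\begin{notation}
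For cardinal invariants see \cite{BJ} and \cite{Bla}.
\begin{enumerate}
\item Ultrafilters are nonprincipal and live on $\omega$. In a forcing notion, $q\geq p$ means that $q$ is stronger than $p$. A tree is a nonempty set of finite sequences closed under initial segments. Branches are infinite, and $\lh(t)$ is the length of $t$.
\item If $\la J_j:j<\omega\ra$ is a partition of $\omega$ into consecutive finite intervals and $L\subseteq\omega$, then $J_L=\bigcup_{j\in L}J_j$.
\item $\mu$ is the usual measure on $2^\omega$ and $\Cl$ is the countable algebra of clopen sets. A \emph{random set} is a sequence $X\in\Cl^\omega$. For $y\in2^\omega$ and $A\subseteq\omega$ let
\[X[y]=\{m:y\in X(m)\},\qquad X\la A\ra=\bigcup_{m\in A}X(m).\]
So $X\la A\ra$ is the event that $X[y]$ meets $A$. Boolean operations and $\subseteq$ are understood coordinatewise, and subsets of $\omega$ are regarded as random sets that do not depend on $y$. We call $X$ \emph{infinite} if $X[y]$ is infinite for almost all $y$. By the Borel--Cantelli lemma, if $r$ is random over $\V$, then every subset of $\omega$ in $\V[r]$ is almost equal to $X[r]$ for some $X\in\V$.
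\item Let $\Delta_k(X,Y)=\mu\big((X\setminus Y)\la[k,\omega)\ra\big)$. This satisfies the triangle inequality. As $k\to\infty$ it decreases to $\mu\{y:X[y]\not\subseteq^*Y[y]\}$. We write $X\subseteq^*Y$ if the limit is $0$.
\item An extension $\V\supseteq\V_0$ is \emph{mild} if it preserves $\omega_1$ and is $\omega^\omega$-bounding. In that case, for each $g\in\V\cap\omega^\omega$ there is an interval partition in $\V_0$ such that every $[k,g(k)]$ meets at most two of its intervals.
\end{enumerate}
\end{notation}

\section{A random name for an ultrafilter}
We shall preserve a property stronger than maximality. It is formulated in terms of trees, so that it can be applied to the tree of possible values of a forcing name.

\begin{definition}
A \emph{random tower} is a pair $(\bar U,\R)$, where $\bar U=\la U_\xi:\xi<\omega_1\ra$ is a $\subseteq^*$-decreasing sequence of infinite random sets, and $\R$ is a family of infinite random sets, called \emph{tests}.
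\begin{enumerate}
\item The \emph{error} of a random set $Z$ is $\err(Z)=\inf_{\xi,k}\Delta_k(U_\xi,Z)$.
\item For $t\subseteq t'$ in $\Cl^{<\omega}$, we call $t'$ an \emph{$(R,\eps)$-extension} of $t$ if
\[\mu\Big(\bigcup\{t'(m)\cap R(m):\lh(t)\leq m<\lh(t')\}\Big)>1-\eps.\]
A tree $T\subseteq\Cl^{<\omega}$ is \emph{positive} if each of its nodes has an $(R,\eps)$-extension in $T$, for every test $R$ and every $\eps>0$.
\item The tower is \emph{rich} if every positive tree has branches of arbitrarily small error.
\item The tower is \emph{diffuse} if for every interval partition $\la I_i:i<\omega\ra$ there are $\xi<\omega_1$ and $\sigma_i\in2^{<\omega}$ such that $\lh(\sigma_i)\to\infty$ and $U_\xi\la I_i\ra\subseteq[\sigma_i]$ for all $i$.
\end{enumerate}
\end{definition}

The number $\lim_k\Delta_k(U_\xi,Z)$ is nonincreasing in $\xi$, so it equals $\err(Z)$ for all large $\xi$. It follows that $\err(Z\cap Z')\leq\err(Z)+\err(Z')$. Errors and positivity are absolute between models that contain the tower and have the same $\omega_1$.

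A \emph{combination} of sets $Y_\xi$ is a set $\bigcap_{\xi\in a}Y_\xi\setminus\bigcup_{\xi\in b}Y_\xi$, with $a,b$ finite and disjoint.

\begin{theorem}\label{towers}
Assume CH. There are rich diffuse towers $(\bar U^0,\R^0)$ and $(\bar U^1,\R^1)$ with the following properties.
\begin{description}
\item[a] $\R^0=\{U^0_\xi:\xi<\omega_1\}$. For every interval partition there is $\xi$ such that, for all $y$, the set $U^0_\xi[y]$ has at most one point in each interval.
\item[b] There are random sets $Y_\xi\subseteq U^1_\xi$ $(\xi<\omega_1)$ all of whose combinations are infinite. Every member of $\R^1$ contains one of these combinations.
\end{description}
\end{theorem}

\begin{proof}
The two constructions differ only in their last step. List all trees in $\Cl^{<\omega}$ and all interval partitions in order type $\omega_1$. Let $\la\tau_l:l<\omega\ra$ list $2^{<\omega}$ without repetitions.

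We define $U_\xi$, and a continuous increasing chain of countable families $\C_\xi$ of random sets, so that $U_\xi\cap C$ is infinite for each $C\in\C_\xi$. The tests will be the sets $U_\xi\cap C$ with $\xi<\omega_1$ and $C\in\C_\xi$. Start with $U_0=\omega$ and $\C_0=\{\omega\}$. When working with $\C_\xi$, we list it as $\la C_n:n<\omega\ra$ with each member repeated infinitely often.

For limit $\xi$, take $\xi_n$ increasing to $\xi$ and put $X_n=\bigcap_{i\leq n}U_{\xi_i}$. Each $X_n\cap C_n$ is infinite. So there is an interval partition with $\mu((X_n\cap C_n)\la I_n\ra)>1-2^{-n}$. Let $U_\xi$ agree with $X_n$ on $I_n$. By Borel--Cantelli, $U_\xi$ is as required.

Now suppose $U_\xi$ and $\C_\xi$ are given, and let $T$ be the $\xi$-th tree. If every node of $T$ has $(U_\xi\cap C,\eps)$-extensions in $T$ for all $C\in\C_\xi$ and $\eps>0$, choose nodes $t_n\in T$ such that $t_{n+1}$ is a $(U_\xi\cap C_n,2^{-n})$-extension of $t_n$. Then put $X=U_\xi\cap\bigcup_nt_n$. Otherwise put $X=U_\xi$. In both cases $X\cap C$ is infinite for all $C\in\C_\xi$.

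Coarsen the $\xi$-th partition to $\la I_l:l<\omega\ra$ so that $\mu((X\cap C_n)\la I_l\ra)>1-2^{-l}$ for $n\leq l$. Put
\[U_{\xi+1}(m)=X(m)\cap[\tau_l]\qquad(m\in I_l).\]
Every $y$ lies in infinitely many $[\tau_l]$. Hence $U_{\xi+1}\cap C$ is infinite for all $C\in\C_\xi$.

For {\bf a}, let $\C_{\xi+1}=\{\omega\}$ and keep only the first point of $U_{\xi+1}$ in each $I_l$. That is, remove $U_{\xi+1}\la I_l\cap m\ra$ from $U_{\xi+1}(m)$ for $m\in I_l$.

For {\bf b}, choose an interval partition with $\mu((U_{\xi+1}\cap C_n)\la I'_l\ra)>1-2^{-l}$ for $n\leq l$. Let $Y_\xi=U_\xi\cap\bigcup_lI'_{2l}$. Obtain $\C_{\xi+1}$ from $\C_\xi$ by adding $C\cap Y_\xi$ and $C\setminus Y_\xi$ for all $C\in\C_\xi$. Then $\C_\xi$ is the family of combinations of the $Y_\zeta$ with $\zeta<\xi$, and the test $U_\xi\cap C$ contains the combination $Y_\xi\cap C$.

Both towers are diffuse by construction. If the $\xi$-th tree is positive, then it has a branch containing $U_{\xi+1}$. So both towers are rich.
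\end{proof}

\begin{lemma}\label{diffuse}
Let $(\bar U,\R)$ be diffuse in $\V_0$. The following hold in every mild extension of $\V_0$.
\begin{enumerate}
\item For every interval partition $\la J_j:j<\omega\ra$ there is $\xi$ such that $\mu(U_\xi\la J_j\ra)\to0$, and every ultrafilter contains sets $L$ with $\mu(U_\xi\la J_L\ra)$ arbitrarily small.
\item If $\eps\geq0$ and $\err(Z_k)\leq\eps$ for all $k<\omega$, then for all sufficiently large $\eta<\omega_1$
\[\limsup_k\Delta_k(U_\eta,Z_k)\leq\eps.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a partition $\la I_i:i<\omega\ra\in\V_0$ such that $J_j\subseteq I_{i(j)}\cup I_{i(j)+1}$, where $i(j)\to\infty$. Let $\xi$ and $\sigma_i$ witness diffuseness for this partition. Then
\[U_\xi\la J_j\ra\subseteq[\sigma_{i(j)}]\cup[\sigma_{i(j)+1}],\]
which gives the first assertion. Given $n$, any ultrafilter contains a set $L$ on which both sequences have length at least $n$ and their first $n$ digits are constant. Then $\mu(U_\xi\la J_L\ra)\leq2^{1-n}$.

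(2) Choose $\zeta<\omega_1$ and $l_k>k$ with $\Delta_{l_k}(U_\zeta,Z_k)<\eps+2^{-k}$ for all $k$. Apply (1) to a partition such that each $[k,l_k)$ meets at most two intervals. This gives $\xi$ with $\mu(U_\xi\la[k,l_k)\ra)\to0$. For $\eta\geq\xi,\zeta$ we have
\[\Delta_k(U_\eta,Z_k)\leq\Delta_k(U_\eta,U_\xi)+\mu(U_\xi\la[k,l_k)\ra)+\Delta_k(U_\eta,U_\zeta)+\Delta_{l_k}(U_\zeta,Z_k).\]
The first three terms tend to $0$.
\end{proof}

\begin{theorem}\label{generates}
Let the towers of Theorem \ref{towers} be built in $\V_0$. Suppose that they are rich in a mild extension $\V$, and let $r$ be random over $\V$. Then, in $\V[r]$, the sets $U^0_\xi[r]$ generate a Ramsey ultrafilter, and the sets $Y_\xi[r]$ form a maximal independent family.
\end{theorem}

\begin{proof}
Let $(\bar U,\R)$ be either tower.

\begin{claim}
Every $A\subseteq\omega$ in $\V[r]$ almost contains some $U_\xi[r]$, or is almost disjoint from $R[r]$ for some test $R$.
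\end{claim}

\noindent\emph{Proof of the claim.} Let $A=^*Z[r]$ with $Z\in\V$, and work in $\V$. For a test $R$, let $b_R$ be the set of $y$ for which $Z[y]\cap R[y]$ is infinite. Let $b$ be an intersection of countably many sets $b_R$ that has the least possible measure. Then $b\setminus b_R$ is null for every test $R$. If $r\notin b$, the second alternative holds.

Choose clopen sets $c_m$ with $\mu(c_m\triangle b)<2^{-m}$, and put $Z'(m)=Z(m)\cup(2^\omega\setminus c_m)$. Almost everywhere on $b$ we have $Z'[y]=^*Z[y]$. Almost everywhere off $b$ the set $Z'[y]$ is cofinite. So $Z'\cap R$ is infinite for every test $R$, which means that the tree of initial segments of $Z'$ is positive. Its only branch is $Z'$. Hence $\err(Z')=0$, and $U_\xi\subseteq^*Z'$ for some $\xi$. If $r\in b$, this gives the first alternative.
\medskip

By the claim, the sets $U^0_\xi[r]$ generate an ultrafilter. It is a P-point because the generators form a $\subseteq^*$-decreasing $\omega_1$-sequence. Since $\V[r]$ is a mild extension of $\V_0$, Theorem \ref{towers}({\bf a}) shows that for any interval partition in $\V[r]$ some generator has at most two points in each interval. That generator is a union of two sets with at most one point in each interval, and one of the two is in the ultrafilter. So the ultrafilter is also a Q-point, hence Ramsey.

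The sets $Y_\xi[r]$ are independent. By the claim and Theorem \ref{towers}({\bf b}), every set almost contains one of their combinations or is almost disjoint from one. So the family is maximal.
\end{proof}

\section{Preserving the name}
In Sections 3--5 we fix a tower $(\bar U,\R)$ which is rich and diffuse in $\V_0$.

We use the following standard facts about a countable support iteration $\la\Po_\alpha,\dot\Q_\alpha\ra$ of proper $\omega^\omega$-bounding forcing notions (see \cite{Abr}, \cite{PIF}). Each $\Po_\alpha$ is proper and $\omega^\omega$-bounding. No new reals appear at stages of uncountable cofinality. Finally, let $M\prec H(\chi)$ be countable and contain the iteration and $\alpha<\beta$. Suppose that $q$ is $(M,\Po_\alpha)$-generic and forces that $\dot p\in\Po_\beta\cap M$ and $\dot p\rest\alpha\in G_\alpha$. Then some $(M,\Po_\beta)$-generic $q'$ with $q'\rest\alpha=q$ forces $\dot p\in G_\beta$.

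\begin{theorem}\label{limit}
Let $\Po_\delta$ be such an iteration over $\V_0$, of limit length $\delta$. If the tower is rich in $\V_0^{\Po_\alpha}$ for all $\alpha<\delta$, then it is rich in $\V_0^{\Po_\delta}$.
\end{theorem}

\begin{proof}
If $\mathrm{cf}(\delta)>\omega$, every tree appears at an earlier stage. So let $0=\delta_0<\delta_1<\cdots$ be cofinal in $\delta$, and write $G_n$ for the generic filter on $\Po_{\delta_n}$. Suppose $p_0$ forces that $\dot T$ is a positive tree, and let $\eps>0$ be rational.

In $\V_0[G_n]$, suppose that $p\geq p_0$, $p\rest\delta_n\in G_n$ and $p\Vdash t\in\dot T$. Let $T_n(p,t)$ consist of the initial segments of those $t'\supseteq t$ for which some $p'\geq p$ with $p'\rest\delta_n\in G_n$ forces $t'\in\dot T$.

\begin{claim}
The tree $T_n(p,t)$ is positive. It does not change if the part of $p$ below $\delta_n$ is strengthened within $G_n$.
\end{claim}

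\noindent\emph{Proof of the claim.} It suffices to consider a node $t'\supseteq t$, with witness $p'$. Fix a test $R$ and a rational $\eps'>0$. The conditions that force a specific $(R,\eps')$-extension of $t'$ into $\dot T$ are dense above $p'$. Their restrictions to $\delta_n$ are dense above $p'\rest\delta_n$, so one of these restrictions is in $G_n$. For the second assertion, strengthen the part of each witness below $\delta_n$ accordingly, using that $G_n$ is a filter.
\medskip

Take a countable $M\prec H(\chi)$ containing the objects above, and let $\eta=M\cap\omega_1$. We construct $(M,\Po_{\delta_n})$-generic conditions $q_n$ with $q_{n+1}\rest\delta_n=q_n$, and $\Po_{\delta_n}$-names for $p_n,t_n,Z_n$, so that $q_n$ forces:
\begin{enumerate}
\item[(i)] $p_n\in\Po_\delta\cap M$, $p_n\rest\delta_n\in G_n$, and $p_n\Vdash t_n\in\dot T$;
\item[(ii)] $Z_n\in M[G_n]$ is a branch of $T_n(p_n,t_n)$;
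\item[(iii)] if $n>0$, then $p_n\geq p_{n-1}$, $t_{n-1}\subsetneq t_n\subseteq Z_{n-1}$, and $\Delta_{\lh(t_n)}(U_\eta,Z_n)<\eps2^{-n}$.
\end{enumerate}
Begin with $t_0=\emptyset$ and any branch $Z_0\in M$ of $T_0(p_0,\emptyset)$.

For the inductive step, work in $\V_0[G_n]$ with $q_n\in G_n$. For each $k>\lh(t_n)$ there is $p\geq p_n$ with $p\rest\delta_n\in G_n$ and $p\Vdash Z_n\rest k\in\dot T$. The tower is rich in $\V_0[G_{n+1}]$. So $p\rest\delta_{n+1}$ forces that $T_{n+1}(p,Z_n\rest k)$ has a branch of error less than $\eps2^{-n-2}$.

Strengthen $p$ below $\delta_{n+1}$, keeping its restriction to $\delta_n$ in $G_n$, so as to decide witnesses for this bound on the error. By the claim, this does not change the tree. We obtain $p^k$, $\xi_k<\omega_1$ and $l_k<\omega$ such that $p^k\rest\delta_{n+1}$ forces
\begin{equation}\tag{$\oplus$}
T_{n+1}(p^k,Z_n\rest k)\text{ has a branch $Z$ with }\Delta_{l_k}(U_{\xi_k},Z)<\eps2^{-n-2}.
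\end{equation}
Choose the whole sequence $\la p^k,\xi_k,l_k\ra_k$ in $M[G_n]$.

The random sets $U_{\xi_k}\setminus[0,l_k)$ have error $0$, and $M[G_n]\cap\omega_1=\eta$. By Lemma \ref{diffuse}(2) and elementarity, there is $k>\lh(t_n)$ with
\[\Delta_k\big(U_\eta,U_{\xi_k}\setminus[0,l_k)\big)<\eps2^{-n-2}.\]
Put $p_{n+1}=p^k$ and $t_{n+1}=Z_n\rest k$. Note that $p_{n+1}\in M$, because $q_n$ is generic. Extend $q_n$ to a generic $q_{n+1}$ forcing $p_{n+1}\rest\delta_{n+1}\in G_{n+1}$. Let $Z_{n+1}\in M[G_{n+1}]$ witness $(\oplus)$. Clause (iii) follows from the triangle inequality.

As in the proof that $\Po_\delta$ is proper, $\bigcup_nq_n$ forces that all $p_n$ belong to the generic filter. It therefore forces that $Z=\bigcup_nt_n$ is a branch of $\dot T$. This branch agrees with $Z_n$ on $[\lh(t_n),\lh(t_{n+1}))$, so
\[\Delta_{\lh(t_1)}(U_\eta,Z)\leq\sum_{n\geq1}\eps2^{-n}=\eps.\qedhere\]
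\end{proof}

The successor steps for both of our forcing notions will follow from a single lemma.

\begin{definition}
Let $\Q$ be a proper forcing notion, and let $p\in\Q$ force that $\dot T$ is a positive tree. Consider a family $\la p_s:s\in S\ra$ of conditions above $p$, where $S$ is a finitely branching tree without terminal nodes. A branch $v$ of $S$ in the extension is \emph{generic} if all $p_{v\rest n}$ are in the generic filter. The family is a \emph{frame} for $p$ and $\dot T$ if:
\begin{enumerate}
\item $s\subseteq s'$ implies $p_s\leq p_{s'}$;
\item for each $t\in\Cl^{<\omega}$, all but finitely many $p_s$ decide whether $t\in\dot T$;
\item for each $s\in S$, some condition forces that there is a generic branch through $s$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{steer}
Work in a mild extension of $\V_0$ in which the tower is rich. Let $\la p_s:s\in S\ra$ be a frame for $p$ and $\dot T$, let $0<\eps<1$, and let $h\in\omega^\omega$. Then there are
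\begin{itemize}
\item integers $0=n_0<n_1<\cdots$ with $n_{j+1}\geq h(n_j)$,
\item an interval partition $\la J_j:j<\omega\ra$, and
\item for each $j$ and each $s\in S$ of length $n_j$, an extension $s^+\in S$ of length $n_{j+1}$,
\end{itemize}
with the following property. For a node or branch $v$ of $S$, let $L(v)$ be the set of $j$ such that $\lh(v)>n_j$ and $v$ is incomparable with $(v\rest n_j)^+$. It is forced that if $v$ is a generic branch, and $\mu(U_\xi\la J_{L(v)}\ra)\leq\eps$ for some $\xi$, then $\dot T$ has a branch of error at most $2\eps$.
\end{lemma}

\begin{proof}
Let $T_s=\{t:p_s\Vdash t\in\dot T\}$. For $t\in T_s$, let $T(s,t)$ consist of the initial segments of those $t'\supseteq t$ which belong to $T_{s'}$ for some $s'\supseteq s$.

This tree is positive. Indeed, let $t'\in T_{s'}$ be such a node, and pass to an extension with a generic branch $v$ through $s'$. There $t'$ lies in the positive tree named by $\dot T$. By (2), each extension of $t'$ in that tree belongs to $T_{v\rest n}$ for all large $n$.

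Take a countable $M\prec H(\chi)$ containing these objects, and let $\eta=M\cap\omega_1$. We choose $n_j$ and $k_j$ by recursion. For each $s$ of length $n_j$ we also choose $t_s\in T_s$ with $\lh(t_s)\leq k_j$, and a branch $Z_s\in M$ of $T(s,t_s)$, so that for $j\geq1$
\begin{equation}\tag{$\otimes$}
\Delta_{k_j}(U_\eta,Z_s)<\eps2^{-j}.
\end{equation}
Start with $n_0=k_0=0$, $t_\emptyset=\emptyset$, and any branch $Z_\emptyset\in M$ of $T(\emptyset,\emptyset)$.

Given stage $j$, do the following in $M$ for every $k>k_j$. Choose $n(k)>\max\{n_j,h(n_j)\}$ so large that each $s$ of length $n_j$ has an extension $s^k$ of length $n(k)$ with $Z_s\rest k\in T_{s^k}$. For $s'\supseteq s$ of length $n(k)$ put
\[t^k_{s'}=\begin{cases}Z_s\rest k&\text{if }s'=s^k,\\ t_s&\text{otherwise.}\end{cases}\]
By richness, choose branches $Z^k_{s'}$ of the finitely many trees $T(s',t^k_{s'})$ whose errors sum to less than $\eps2^{-j-2}$. Let $Z^k$ be the intersection of these branches.

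By Lemma \ref{diffuse}(2) and elementarity, some $k>k_j$ satisfies $\Delta_k(U_\eta,Z^k)<\eps2^{-j-1}$. For this $k$ put $k_{j+1}=k$, $n_{j+1}=n(k)$, $s^+=s^k$, $t_{s'}=t^k_{s'}$ and $Z_{s'}=Z^k_{s'}$. This completes the recursion. Let $J_j=[k_j,k_{j+1})$.

Now let $v$ and $\xi$ be as in the statement. Since $U_\xi$ is infinite and $\eps<1$, the set $L(v)$ is co-infinite. The sequences $t_{v\rest n_j}$ form a chain in $\dot T$, and for $j\notin L(v)$ we have
\[t_{v\rest n_{j+1}}=Z_{v\rest n_j}\rest k_{j+1}.\]
Their union is thus a branch $Z$ of $\dot T$, which agrees with $Z_{v\rest n_j}$ on $J_j$ whenever $j\notin L(v)$.

Let $\zeta\geq\xi,\eta$. Almost every $y$ with $U_\zeta[y]\not\subseteq^*Z[y]$ lies in $U_\xi\la J_{L(v)}\ra$, or in $(U_\eta\setminus Z_{v\rest n_j})\la J_j\ra$ for some $j\geq1$. By $(\otimes)$ we get $\err(Z)\leq2\eps$.
\end{proof}

\section{Adding a splitting real}

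\begin{definition}[Spinas \cite{Sp04,Sp07}]
A tree $p\subseteq2^{<\omega}$ is \emph{splitting} if for every $s\in p$ and all sufficiently large $m$, the node $s$ has extensions in $p$ with each of the values $0,1$ at $m$. The forcing $\SP$ consists of all splitting trees, smaller trees being stronger. We write $p^{[s]}$ for the condition formed by the nodes of $p$ comparable with $s$.
\end{definition}

The first sentence of the next theorem is known. We prove it along the way, since we need the fusion.

\begin{theorem}\label{splitting}
$\SP$ is proper and $\omega^\omega$-bounding, and its generic real splits all old infinite sets. If the tower is rich in a mild extension $\V$ of $\V_0$, then it is rich in $\V^{\SP}$.
\end{theorem}

\begin{proof}
If $A$ is infinite and $i<2$, then every condition has nodes with value $i$ at arbitrarily large points of $A$. So the generic real splits $A$.

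\begin{claim}
Given $p\in\SP$ and open dense sets $\Op_n$, there are $S\geq p$ and integers $l_n$ such that $S^{[u]}\in\Op_n$ for all $u\in S$ of length $l_n$.
\end{claim}

\noindent\emph{Proof of the claim.} We describe one step, for a condition $q$, an integer $l$ and an open dense set $\Op$. For each $s\in q\cap2^l$ choose $q_s\geq q^{[s]}$ in $\Op$. Take $l'>l$ such that each $q_s$ has nodes with both values at every $m\geq l'$. For $u\in q\cap2^{l'}$, put $q'_u=(q_{u\rest l})^{[u]}$ if $u\in q_{u\rest l}$. Otherwise choose any $q'_u\geq q^{[u]}$ in $\Op$. Let $q'=\bigcup_uq'_u$.

Then $q'$ is a condition which agrees with $q$ up to level $l'$, contains every $q_s$, and has $(q')^{[u]}\in\Op$ for $u\in q'\cap2^{l'}$. Consequently, if a node of length at most $l$ has an extension in $q$ with value $i$ at $m$, then it has one in $q'$. For $m<l'$ this is because the trees agree up to level $l'$, and for $m\geq l'$ it is because of the trees $q_s$.

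Repeat the step for $\Op_0,\Op_1,\dots$, each time using the previous $l'$ as the new $l$. Let $S$ be the intersection of the resulting trees. Each level eventually stabilizes. The values available above a given node are preserved from some step on. So $S$ is splitting.
\medskip

The claim gives $\omega^\omega$-bounding. It also gives properness: if the $\Op_n$ list the open dense sets of a countable $M\prec H(\chi)$ containing $p$, then each step can be done in $M$, and $S$ is generic over $M$.

Now let $p$ force that $\dot T$ is positive, and let $0<\eps<1$. By the claim there is $S\geq p$ such that $\la S^{[s]}:s\in S\ra$ is a frame for $p$ and $\dot T$. Choose $h$ such that every $s\in S$ of length $n$ has extensions in $S$ with both values at every $m\geq h(n)$. Apply Lemma \ref{steer}. By Lemma \ref{diffuse}(1), choose $\xi$ such that the numbers $a_j=\mu(U_\xi\la J_j\ra)$ tend to $0$. Put
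\[c(s)=\sum_{j\in L(s)}a_j,\qquad q=\{s\in S:c(s)<\eps\}.\]

We check that the tree $q$ is splitting. Let $s\in q$, and let $j$ be such that $n_j\leq\lh(s)<n_{j+1}$. Then $s$ has an extension of length $n_{j+1}$ with the same value of $c$: take $(s\rest n_j)^+$ if it extends $s$, and any extension otherwise. Applying $+$ repeatedly, we find for every $i>j$ an extension $s_i$ of length $n_i$ with $c(s_i)=c(s)$.

For all large $i$ we have $a_i+a_{i+1}<\eps-c(s)$. If $m\in[n_{i+1},n_{i+2})$, then $m\geq h(n_i)$. So $s_i$ has extensions of length $m+1$ with both values at $m$. Passing to these extensions increases $c$ by at most $a_i+a_{i+1}$, so they belong to $q$.

The condition $q$ forces that the generic real $v$ is a generic branch of the frame, and that
\[\mu(U_\xi\la J_{L(v)}\ra)\leq\sum_{j\in L(v)}a_j\leq\eps.\]
Hence $q$ forces that $\dot T$ has a branch of error at most $2\eps$.
\end{proof}

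\section{Adding a function that avoids nowhere dense sets}
Fix an ultrafilter $\W$. In this section $2^n$ is the set of binary sequences of length $n$, and $S=\bigcup_n\prod_{l<n}2^l$. The branches of $S$ are the members of $\prod_n2^n$.

\begin{definition}
\begin{enumerate}
\item A function $e:\omega\to\omega$ is \emph{admissible} if $e(m)\leq m$ for all $m$, and $\{m:e(m)\geq n\}\in\W$ for all $n$.
\item We say $e'$ is \emph{coarser} than $e$ if $e'=g\circ e$ for some $g$ with $g(n)\leq n$ for all $n$. Equivalently, $e'\leq e$ and $e'$ is constant on the fibres of $e$. We write $e^{\geq n}$ for the result of replacing all values of $e$ below $n$ by $0$.
\item A point $x\in(2^\omega)^\omega$ \emph{$e$-realizes} $v\in\prod_n2^n$ if $v(e(m))\subseteq x(m)$ for all $m$. A compact set $K\subseteq(2^\omega)^\omega$ is \emph{$e$-full} if every $v$ is $e$-realized by a point of $K$.
\item $\Q(\W)$ consists of the pairs $(K,e)$ with $e$ admissible and $K$ $e$-full. We let $(K',e')\geq(K,e)$ if $K'\subseteq K$ and $e'$ is coarser than $e$.
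\end{enumerate}
\end{definition}

\begin{lemma}\label{full}
Suppose that $K$ is $e$-full.
\begin{enumerate}
\item If $e'$ is coarser than $e$, then $K$ is $e'$-full.
\item If $K$ is a finite union of compact sets, then one of them is $e^{\geq n}$-full for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e'=g\circ e$. Given $v'$, choose $v$ with $v(n)\supseteq v'(g(n))$ for all $n$. A point that $e$-realizes $v$ also $e'$-realizes $v'$.

(2) The set of those $v$ which are $e$-realized in a given compact set is closed. Finitely many such sets cover $\prod_n2^n$, so one of them has nonempty interior.
\end{proof}

By (2), for all $m$ and $l$ there is a dense set of conditions $(K,e)$ such that $x(m)\rest l$ is constant on $K$. So a generic filter determines a function $x:\omega\to2^\omega$, which lies in the compact set of each of its conditions.

\begin{theorem}\label{nwd}
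\begin{enumerate}
\item For each closed nowhere dense $N\subseteq2^\omega$ coded in the ground model, $\Q(\W)$ forces that $x[A]\cap N=\emptyset$ for some $A\in\W$.
\item $\Q(\W)$ is proper and $\omega^\omega$-bounding.
\item If the tower is rich in a mild extension $\V$ of $\V_0$ and $\W$ is an ultrafilter in $\V$, then the tower is rich in $\V^{\Q(\W)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $(K,e)$ be given. Choose $g$ tending to infinity, with $g(n)\leq n$, such that whenever $g(n)>0$, every $u\in2^{g(n)}$ has an extension $u'\in2^n$ with $[u']\cap N=\emptyset$. Put $e'=g\circ e$, $A=\{m:e'(m)>0\}$, and
\[K'=\{z\in K:(\forall m\in A)\ [z(m)\rest e(m)]\cap N=\emptyset\}.\]
Then $A\in\W$ and $K'$ is compact. Given $v'$, choose $v(n)\supseteq v'(g(n))$ so that $[v(n)]\cap N=\emptyset$ whenever $g(n)>0$. A point of $K$ that $e$-realizes $v$ lies in $K'$ and $e'$-realizes $v'$. So $(K',e')$ is a condition above $(K,e)$, and it forces the conclusion.

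Parts (2) and (3) rest on the following fusion. For $L\subseteq\omega$, call a subtree $S'\subseteq S$ \emph{$L$-branching} if it has no terminal nodes and contains all immediate successors of each of its nodes whose length is in $L$.

\begin{claim}
Let $p=(K,e)$ be a condition, and let $\Op_n$ $(n<\omega)$ be open dense. There are an admissible $\pi$ and conditions $p_s\geq p$ $(s\in S)$, increasing along $S$, such that:
\begin{enumerate}
\item[(i)] $p_s\in\Op_n$ whenever $\lh(s)>n$;
\item[(ii)] if $\pi^{-1}[L]\in\W$ and $S'$ is $L$-branching, then there is $q\geq p$ such that, for every $n$, the set $\{p_s:s\in S',\ \lh(s)=n\}$ is predense above $q$.
\end{enumerate}
If $\W$, $p$ and each $\Op_n$ belong to a countable $M\prec H(\chi)$, then each $p_s$ can be chosen in $M$.
\end{claim}

\noindent\emph{Proof of the claim.} Let $\Sigma_j=\prod_{l<j}(2^l\cup\{*\})$, where $*$ is a new symbol. We construct admissible functions $e_j$, each coarser than the previous one, such that $e_j$ takes no value in $[1,j)$. We also construct $e_j$-full sets $K_\sigma$ for $\sigma\in\Sigma_j$. Start with $e_0=e$ and $K_\emptyset=K$. Write
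\[D_j=e_j^{-1}\{0\},\qquad C_j=D_{j+1}\setminus D_j.\]

At stage $j$, go through the finitely many $\sigma\in\Sigma_j$, maintaining a current function $e'$, initially $e_j$. When treating $\sigma$, extend the condition $(K_\sigma,e')$ to some $(K_{\sigma\conc*},e'')\in\bigcap_{n\leq j}\Op_n$, and make $e''$ the current function. At the end let $e_{j+1}=(e')^{\geq j+1}$. By Lemma \ref{full}(1), all the pairs $(K_{\sigma\conc*},e_{j+1})$ are conditions in $\bigcap_{n\leq j}\Op_n$.

Now $C_j$ is known. For $u\in2^j$ put
\[K_{\sigma\conc u}=\{z\in K_\sigma:(\forall m\in C_j)\ u\subseteq z(m)\}.\]
This set is $e_{j+1}$-full. To see this, write $e_{j+1}=g\circ e_j$. The values $n$ of $e_j$ on $C_j$ satisfy $n\geq j$ and $g(n)=0$. Given $v'$, choose $v(n)\supseteq u$ for these $n$, and $v(n)\supseteq v'(g(n))$ for all other $n$. Any point of $K_\sigma$ that $e_j$-realizes $v$ lies in $K_{\sigma\conc u}$ and $e_{j+1}$-realizes $v'$. This finishes stage $j$. If $M$ is given, each stage can be carried out in $M$.

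The sets $D_j$ are not in $\W$. They increase to $\omega$, since $e_j(m)\leq m$. So there is $i<2$ with $\bigcup_nC_{2n+i}\in\W$. Let $\pi$ be $n$ on $C_{2n+i}$, and $0$ outside these sets.

For $s\in S$ of length $n$, define $\hat s\in\Sigma_{2n+i}$ as follows. At position $2l+i$ (for $l<n$) put $s(l)$, padded with zeros to length $2l+i$. At all other positions put $*$. Let
\[p_s=(K_{\hat s},e_{2n+i}).\]
If $n>0$, the last entry of $\hat s$ is $*$. This gives (i).

For (ii), let $\bar e(m)=\pi(m)$ if $\pi(m)\in L$, and $\bar e(m)=0$ otherwise. Put
\[\bar K=\bigcap_n\ \bigcup\{K_{\hat s}:s\in S',\ \lh(s)=n\},\qquad q=(\bar K,\bar e).\]
Given $v$, choose a branch $w$ of $S'$ with $w(n)=v(n)$ for $n\in L$. By compactness there is a point in $\bigcap_nK_{\widehat{w\rest n}}$. It belongs to $\bar K$ and $\bar e$-realizes $v$. So $\bar K$ is $\bar e$-full.

For $j'\geq j$, the set $C_{j'}$ is a union of fibres of $e_j$, and $e_j\geq j'$ on it. Hence $\bar e^{\geq n}$ is coarser than $e_{2n+i}$ for every $n$. In particular $q$ is a condition above $p$.

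Finally, let $(K',e')\geq q$ and $n<\omega$. By Lemma \ref{full}(2), there are $s\in S'$ of length $n$ and $n'\geq n$ such that $K'\cap K_{\hat s}$ is $(e')^{\geq n'}$-full. The function $(e')^{\geq n'}$ is coarser than $\bar e^{\geq n}$, hence than $e_{2n+i}$. So $(K'\cap K_{\hat s},(e')^{\geq n'})$ extends both $(K',e')$ and $p_s$. The claim is proved.
\medskip

(2) Apply the claim with $L=\omega$ and $S'=S$. For properness, let the $\Op_n$ list the open dense sets in $M$. For bounding, let $\Op_n$ decide the $n$-th value of a given name for a function.

(3) Let $p$ force that $\dot T$ is positive, and let $0<\eps<1$. Apply the claim with $\Op_n$ deciding membership in $\dot T$ for the first $n$ members of $\Cl^{<\omega}$. By K\"onig's lemma, the condition $q$ in (ii) forces that $S'$ has a generic branch. Taking for $S'$ the tree of nodes comparable with a given node, we see that $\la p_s:s\in S\ra$ is a frame.

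Apply Lemma \ref{steer} with $h=0$. Let $\W'$ be the image of $\W$ under the map that sends $m$ to the $j$ with $\pi(m)\in[n_j,n_{j+1})$. This ultrafilter is nonprincipal, because $\pi$ is admissible. By Lemma \ref{diffuse}(1) there are $\xi$ and $L'\in\W'$ with $\mu(U_\xi\la J_{L'}\ra)<\eps$. Put
\[L=\bigcup_{j\in L'}[n_j,n_{j+1}),\qquad S'=\{s\in S:L(s)\subseteq L'\}.\]
Then $\pi^{-1}[L]\in\W$ and $S'$ is $L$-branching. The condition given by (ii) forces that there is a generic branch $v$ with $L(v)\subseteq L'$. So it forces that $\dot T$ has a branch of error at most $2\eps$.
\end{proof}

\section{$\mathfrak r^\star$ and other cardinal invariants}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\V_0$ satisfy CH and $\diamondsuit(\{\alpha<\omega_2:\mathrm{cf}(\alpha)=\omega_1\})$. Fix in $\V_0$ the two towers of Theorem \ref{towers}. Form a countable support iteration $\Po_{\omega_2}$ as follows. If $\mathrm{cf}(\alpha)=\omega_1$ and the diamond sequence at $\alpha$ codes a $\Po_\alpha$-name for an ultrafilter $\W_\alpha$, force with $\Q(\W_\alpha)$. At all other stages force with $\SP$. Let $\V_\alpha$ be the intermediate models, and let $\V=\V_{\omega_2}$.

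The iterands are proper, $\omega^\omega$-bounding and of size at most the continuum. As usual (see \cite{Abr}, \cite{PIF}), CH holds in each $\V_\alpha$ with $\alpha<\omega_2$, the iteration is $\aleph_2$-cc, and $\mathfrak c=\aleph_2$ in $\V$. By the usual reflection argument, for every ultrafilter $\mathcal U\in\V$ there is $\alpha$ with $\mathcal U\cap\V_\alpha=\W_\alpha$.

All the models $\V_\alpha$ are mild extensions of $\V_0$. By induction, using Theorems \ref{limit}, \ref{splitting} and \ref{nwd}, both towers are rich in $\V$. So part (2) follows from Theorem \ref{generates}.

Any $\aleph_1$ infinite sets in $\V$ lie in some $\V_\alpha$ with $\alpha<\omega_2$, and a later $\SP$-generic real splits them all. Thus $\mathfrak r=\aleph_2$ in $\V$. Since $\mathfrak r\leq\mathfrak u$ and $\mathfrak r\leq\mathfrak i$, we also have $\mathfrak u=\mathfrak i=\aleph_2$.

We next show that every nowhere dense set $N\subseteq2^\omega$ in $\V$ is contained in a closed nowhere dense set coded in $\V_0$. If $r$ is random over $\V$, no real in $\V[r]$ splits all the sets $U^0_\xi[r]$. These sets belong to $\V_0[r]$, so no real in $\V[r]$ is random over $\V_0[r]$. Therefore Theorem \ref{brs} applies to $\V_0\subseteq\V$.

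Choose an interval partition $\la I_n:n<\omega\ra$ and $w_n\in2^{I_n}$ such that no point of $N$ extends any $w_n$. By bounding, we may take the partition in $\V_0$, with intervals of increasing length. Theorem \ref{brs} gives $\la w'_n:n<\omega\ra\in\V_0\cap\prod_n2^{I_n}$ with $w'_n=w_n$ for infinitely many $n$. By bounding again, there is an interval partition $\la B_k:k<\omega\ra\in\V_0$ such that each $B_k$ contains such an $n$. The set
\[N'=\{y\in2^\omega:(\forall k)(\exists n\in B_k)\ y\rest I_n\neq w'_n\}\]
is closed, nowhere dense, coded in $\V_0$, and contains $N$.

Finally, let $\mathcal U\in\V$ be an ultrafilter. Choose $\alpha$ with $\mathcal U\cap\V_\alpha=\W_\alpha$, and let $x$ be the function added at stage $\alpha$. Suppose that $x[A]$ is nowhere dense for some $A\in\mathcal U$. Cover it by a closed nowhere dense set $N'$ coded in $\V_0$. By Theorem \ref{nwd}(1) there is $A'\in\W_\alpha\subseteq\mathcal U$ with $x[A']\cap N'=\emptyset$. Then $A\cap A'=\emptyset$, which is impossible. So $\mathcal U$ is not nowhere dense.
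\end{proof}

A \emph{P-measure} is a finitely additive probability $\nu$ on $\mathcal P(\omega)$ which vanishes on finite sets, and such that every decreasing sequence $\la A_n:n<\omega\ra$ has a pseudointersection $A$ with $\nu(A)=\lim_n\nu(A_n)$. It has \emph{countable Maharam type} if the pseudometric $\nu(A\triangle B)$ is separable.

\begin{corollary}\label{pmeasure}
It is consistent that there is an atomless P-measure of countable Maharam type, but no nowhere dense ultrafilter.
\end{corollary}

\begin{proof}
Work in the model $\V$ above, and write $U_\xi$ for $U^0_\xi$. For $A\subseteq\omega$, let $b(A)\in\mathbf B$ be the Boolean value of the statement that $A$ almost contains some $U_\xi[r]$. It is represented by $\{y:U_\xi[y]\subseteq^*A\}$ for all large $\xi$. By Theorem \ref{generates}, $b$ is a homomorphism into the separable algebra $\mathbf B$. So $\nu=\mu\circ b$ is a measure of countable Maharam type, and it vanishes on finite sets. It is atomless by Lemma \ref{diffuse}(1), applied to the partition into singletons.

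Let $\la A_n:n<\omega\ra$ be decreasing. Choose one $\xi$ that represents all the $b(A_n)$. Choose increasing $k_n$ with
\[\mu\big(b(A_n)\cap(U_\xi\setminus A_n)\la[k_n,\omega)\ra\big)<2^{-n}.\]
The set $A=\bigcup_n\big(A_n\cap[k_n,k_{n+1})\big)$ is a pseudointersection of the $A_n$. By Borel--Cantelli, $b(A)\geq\bigwedge_nb(A_n)$. Hence $\nu(A)=\lim_n\nu(A_n)$.
\end{proof}

B{\l}aszczyk and Shelah \cite{BlaSh} proved that a nowhere dense ultrafilter exists if and only if some atomless $\sigma$-centered forcing adds no Cohen real. Theorem \ref{main} therefore also gives the following.

\begin{corollary}
It is consistent that every atomless $\sigma$-centered forcing adds a Cohen real, and that this fails after adding one random real.\qed
\end{corollary}

The next theorem limits how far $\mathfrak r$ can fall. The weaker bounds by $\mathfrak d$ and $\mathfrak b$, obtained in its proof, may well be folklore.

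\begin{theorem}\label{zfc}
$\mathfrak r^\star\geq\cof(\M)$ and $\mathfrak s^\star\leq\add(\M)$.
\end{theorem}

\begin{proof}
We first compare these numbers with $\mathfrak d$ and $\mathfrak b$.

\begin{claim}
For every infinite random set $X$ there is $g_X\in\omega^\omega$ with the following property. If $f$ is strictly increasing and $f\not\leq^*g_X$, then $\{m:y(f(m))=1\}$ splits $X[y]$ for almost all $y$.
\end{claim}

\noindent\emph{Proof of the claim.} Choose $0=a_0<a_1<\cdots$ such that $\mu(X\la[a_j,a_{j+1})\ra)>1-2^{-j}$, and such that the sets $X(m)$ with $m<a_{j+1}$ depend only on coordinates below $a_{j+2}$. Let $g_X$ be $a_{j+3}$ on $[a_j,a_{j+1})$.

If $f\not\leq^*g_X$, then $f(a_j)\geq a_{j+2}$ for infinitely many $j$. For such $j$, let $m_j(y)$ be the least point of $X[y]\cap[a_j,a_{j+1})$, or $a_j$ if there is none. It is determined by $y\rest a_{j+2}$. So $y(f(m_j(y)))$ is a fair bit, independent of $y\rest a_{j+2}$ and determined by $y\rest f(a_{j+1})$. Along a sufficiently sparse sequence of such $j$ these bits are independent. Almost surely they take both values infinitely often, and $m_j(y)\in X[y]$ for all large $j$.
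\medskip

Every infinite set in $\V[r]$ is almost equal to $X[r]$ for an infinite random set $X\in\V$. So an unbounded family of strictly increasing functions yields a splitting family in $\V[r]$, and $\mathfrak s^\star\leq\mathfrak b$. By the ccc, fewer than $\mathfrak d$ infinite sets in $\V[r]$ are represented within a ground model family of fewer than $\mathfrak d$ infinite random sets $X$. A single $f$ escapes all the corresponding $g_X$. So $\mathfrak r^\star\geq\mathfrak d$.

In ZFC we have $\mathfrak r\geq\cov(\N)$ and $\mathfrak s\leq\non(\N)$. By the inequalities of \cite{BRS2} quoted in the introduction,
\[\mathfrak r^\star\geq\max\{\mathfrak d,\kappa^*\},\qquad\mathfrak s^\star\leq\min\{\mathfrak b,\non(\mathcal{SN})\}.\]
The minimum equals $\add(\M)$, by a theorem of Miller \cite{Mil}. The maximum is at least $\non(\M)$, as noted in the proof of \cite[3.7]{BRS2}. Indeed, taking witnesses for $\kappa^*$ below each member of a dominating family, we get a family that agrees infinitely often with every function, and such a family has size at least $\non(\M)$ \cite[2.4.7]{BJ}. It remains to recall that $\cof(\M)=\max\{\mathfrak d,\non(\M)\}$.
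\end{proof}

\begin{corollary}
Each of $\mathfrak r^\star<\mathfrak r$, $\mathfrak r^\star>\mathfrak r$, $\mathfrak u^\star<\mathfrak u$ and $\mathfrak u^\star>\mathfrak u$ is consistent.
\end{corollary}

\begin{proof}
Theorem \ref{main} gives the two decreases. In the Miller model $\mathfrak r=\mathfrak u=\aleph_1<\mathfrak d$ (see \cite{Bla}), so Theorem \ref{zfc} gives the two increases.
\end{proof}

Our construction is limited to $\mathfrak c=\aleph_2$. It also leaves open whether one random real can add a rapid filter to a model which has none.

\end{document}
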